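\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\lc}{\underline c}
\newcommand{\uc}{\overline c}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
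\title[Rooted product graph algebras]{Lefschetz properties of rooted product graph algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A(G)$ be the Artinian algebra defined by the edge ideal of a graph $G$ and the squares of the variables, and let $\ell$ be the sum of the variables. Hoa decomposed the graded $\kk[\ell]$-module $A(G)$, and classified its Lefschetz properties, when $G$ arises from a base graph by attaching leaves at every vertex. We extend the decomposition to the case where an arbitrary rooted graph is attached at each vertex, over any field. We deduce a graph-theoretic characterization of the weak and strong Lefschetz properties when the attached graphs are nontrivial trees. We also classify these properties when one arbitrary graph with a nonisolated root is attached at every vertex of a base graph of order at least six without isolated vertices. In characteristic zero, we obtain the graded Jordan degree type of all cycles and all cactus graphs.
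\end{abstract}
\maketitle

\section{Introduction}
Given a field $\kk$ and a finite simple graph $G$, consider the algebra
\[
A(G)=\frac{\kk[x_v:v\in V(G)]}{(x_v^2:v\in V(G))+(x_vx_w:vw\in E(G))}.
\]
Its nonzero monomials correspond to the independent sets of $G$. We write $\Ind(G)$ for the collection of these sets and $\alpha(G)$ for their largest size. Nguyen and Tran \cite{NT} asked for which graphs $A(G)$ has the weak or the strong Lefschetz property (WLP or SLP). We study this question for graphs built by attaching rooted graphs to the vertices of an arbitrary base graph.

In characteristic zero, the WLP has been classified for paths and cycles \cite{NT}, lollipop graphs \cite{HPSlollipop}, and tadpole graphs \cite{HPStadpole}. Whiskered graphs were studied by Cooper et al.~\cite{Cooper} and by Holleben and Nicklasson \cite{HN}. The latter conjectured that the WLP fails whenever the base graph has independence number at least three.

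The closest work to ours is that of Hoa \cite{Hoa}. Let $\ell$ be the sum of the variables and put $\B_q=\kk[z_1,\ldots,z_q]/(z_1^2,\ldots,z_q^2)$. If $G$ is obtained from a graph $H$ by attaching $p_i\geq1$ leaves to each vertex $v_i$, then \cite[Theorem~3.1]{Hoa} gives an isomorphism of graded $\kk[\ell]$-modules
\begin{equation}\label{eq:hoa}
A(G)\cong\bigoplus_{S\in\Ind(H)}\B_{\sum_{v_i\notin S}p_i}(-|S|).
\end{equation}
From this, Hoa classified the WLP and SLP of these algebras and proved the conjecture. The proof of \eqref{eq:hoa} is a change of variables that uses a leaf at every vertex of $H$.

We remove all hypotheses on what is attached. Let $V(H)=\{v_1,\ldots,v_m\}$ and let $\mathbf R=(R_1,\ldots,R_m)$ be rooted graphs. The \emph{rooted product} $H(\mathbf R)$ of Godsil and McKay \cite{GM} is obtained by identifying the root of $R_i$ with $v_i$. We associate three graded $\kk[\ell]$-modules $\cQ_i,\cP_i,\cK_i$ with $R_i$ alone. Our main result (Theorem~\ref{thm:main}) states that, over any field,
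\[
A(H(\mathbf R))\cong\bigoplus_{S,U}\ \bigotimes_{v_i\in S}\cP_i(-1)\otimes\bigotimes_{v_i\in U}\cK_i\otimes\bigotimes_{v_i\notin S\cup U}\cQ_i\otimes A(H[U\setminus N(S)]),
\]
where $S\in\Ind(H)$ and $U\subseteq V(H)\setminus S$. For stars rooted at their centers, $\cK_i=0$ and this is \eqref{eq:hoa}. In general the summands need not be shifts of the algebras $\B_q$, and the isomorphism is built from Jordan bases instead of a change of variables.

The decomposition leads to two classifications over arbitrary fields. In the first, the $R_i$ are any trees with at least two vertices. The WLP and SLP are then decided by the characteristic and by two graph invariants, a packing number and a covering number (Theorem~\ref{thm:trees}). This contains the classification in \cite{Hoa}.

In the second, all $R_i$ equal one arbitrary graph $R$ with a nonisolated root $v$, and $H$ has at least six vertices, none of them isolated (Theorem~\ref{thm:uniform}). The bound six is sharp. As a consequence, the statement conjectured by Holleben and Nicklasson becomes a dichotomy (Corollary~\ref{cor:dichotomy}): in characteristic zero, for such $H$ with $\alpha(H)\geq3$, the WLP and SLP are equivalent and depend only on $(R,v)$.

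For arbitrary, unequal $R_i$ we obtain an exact numerical criterion (Corollary~\ref{cor:general}). It still involves the Jordan types of induced subgraphs of $H$, and we do not have a purely graph-theoretic criterion in that generality. In characteristic zero, the decomposition reduces the Jordan type of any graph to those of the induced subgraphs of its blocks (Corollary~\ref{cor:cut}). Together with a closed formula for cycles (Theorem~\ref{thm:cycles}), this determines the Jordan type of every cactus graph.

Section~\ref{sec:strings} sets up the Lefschetz criteria and Section~\ref{sec:decomp} proves the decomposition. Sections~\ref{sec:trees} and~\ref{sec:uniform} contain the two classifications. Section~\ref{sec:cactus} deals with cycles and cactus graphs.

\section{Jordan strings and Lefschetz criteria}\label{sec:strings}
We put $p=\operatorname{char}\kk$ if this is positive and $p=\infty$ otherwise. We write $|G|$ for the number of vertices of $G$, and $N(S)$ and $N[S]=S\cup N(S)$ for open and closed neighborhoods. The symbols $P_n$, $C_n$, $K_n$, $K_{a,b}$ denote paths, cycles, complete graphs and complete bipartite graphs, and $A(\varnothing)=\kk$.

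The algebra $A=A(G)$ has the WLP if and only if every map $\ell:A_i\to A_{i+1}$ has maximal rank, and the SLP if and only if every map $\ell^{j-i}:A_i\to A_j$ has maximal rank \cite{LN,MMN}. The algebra $\B_q$ has the WLP if and only if $p>\ceil{q/2}$, and the SLP if and only if $p>q$; see \cite{Cook,LN,Stanley} and \cite[Lemma~2.4]{Hoa}.

A \emph{module} is a finite-dimensional graded $\kk[\ell]$-module, and homomorphisms preserve degrees. On a tensor product, $\ell$ acts as $\ell\otimes1+1\otimes\ell$. Every vertex $x$ gives an exact sequence of modules
\begin{equation}\label{eq:exact}
0\to A(G-N[x])(-1)\to A(G)\to A(G-x)\to0.
\end{equation}

Every module is a direct sum of \emph{strings} $[i,j]=(\kk[\ell]/(\ell^{j-i+1}))(-i)$. The string $[i,j]$ has \emph{length} $j-i+1$ and \emph{center} $i+j$; the latter is the doubled center of \cite{Hoa}. The shortest string with center $c$ is $\langle c\rangle=[\floor{c/2},\ceil{c/2}]$. Note that
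\begin{equation}\label{eq:hom}
\operatorname{Hom}([i,j],[i',j'])\neq0\quad\Longrightarrow\quad i'\leq i\leq j'\leq j,
\end{equation}
and that nonzero endomorphisms of a string are invertible. In characteristic zero we have the Clebsch--Gordan formula (see \cite[Proposition~3.10]{IMM})
\begin{equation}\label{eq:CG}
[i,j]\otimes[i',j']\cong\bigoplus_{k=0}^{\min\{j-i,\,j'-i'\}}[i+i'+k,\,j+j'-k].
\end{equation}

A module is \emph{elementary} if it is a tensor product of strings of length at most $p$. Its center is the sum of the centers of the factors. Examples are the \emph{Boolean} modules $\B_q(-r)$, which have center $q+2r$. Every string of $A(G)$ is elementary, because $\ell^p=0$ in $A(G)$ when $p<\infty$. An \emph{elementary filtration} is a filtration by submodules with elementary factors.

\begin{lemma}\label{lem:elementary}
Let $E$ be an elementary subquotient of $A(G)$ with center $c$, and let $i<j$. Suppose that $p>\alpha(G)$, or that $j=i+1$ and $p>\ceil{\alpha(G)/2}$. Then $\ell^{j-i}:E_i\to E_j$ is injective if $i+j\leq c$ and surjective if $i+j\geq c$.
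\end{lemma}
\begin{proof}
For $n<p$, the invariants of the symmetric group form a direct summand of $\B_n$ isomorphic to $[0,n]$. Hence $E$ is a direct summand of $\B_q(-r)$, where $r$ and $r+q$ are the lowest and highest degrees of $E$. Here $q\leq\alpha(G)$ and $q+2r=c$, so the assertion follows from the Lefschetz properties of $\B_q$.
\end{proof}

For a module $M\neq0$, let $\lc(M)$ be the least $c$ such that $\langle c\rangle$ embeds in $M$. Let $\uc(M)$ be the greatest $c$ such that $\langle c\rangle$ is a quotient of $M$. For a graph $G$ and integers $c_-,c_+$, we consider the conditions
\begin{align*}
&\text{(W)}\qquad p>\ceil{\alpha(G)/2}\quad\text{and}\quad\floor{c_+/2}\leq\ceil{c_-/2},\\
&\text{(S)}\qquad p>\alpha(G)\quad\text{and}\quad c_+-c_-\leq1.
\end{align*}
The last inequality in (W) says that $c_+-c_-\leq1$, or that $c_+-c_-=2$ and $c_-$ is odd. In particular, (S) implies (W). The next statement adapts \cite[Theorem~2.3]{Hoa} to modules that are not sums of Boolean modules.

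\begin{proposition}\label{prop:criterion}
Let $A=A(G)$.
\begin{enumerate}
\item If $A$ has an elementary filtration with centers between $c_-$ and $c_+$, then \textup{(W)} implies the WLP and \textup{(S)} implies the SLP.
\item If $\lc(A)\leq c_-$ and $\uc(A)\geq c_+$, then the WLP implies \textup{(W)} and the SLP implies \textup{(S)}.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lem:elementary}, each relevant map is injective on all factors or surjective on all factors.

(ii) Assume the WLP, and let a string of $A$ end in degree $j$. Then $\ell:A_j\to A_{j+1}$ is not injective, so it is surjective. As $A$ is standard graded, no string starts after degree $j$. This gives $\floor{\uc(A)/2}\leq\ceil{\lc(A)/2}$. If $p<\infty$, the string starting in degree zero ends in a degree at most $p-1$. Hence every string ends in a degree at most $2p-2$, which means that $p>\ceil{\alpha(G)/2}$.

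The SLP gives $\ell^{\alpha(G)}\neq0$, so $p>\alpha(G)$. If $\uc(A)-\lc(A)\geq2$, then $A$ has a submodule $[i,j]$ and a quotient $[i',j']$ with $i<i'$ and $j<j'$. In that case $\ell^{j'-i}:A_i\to A_{j'}$ is neither injective nor surjective.
\end{proof}

Part (i) of the following lemma is a variant of \cite[Lemma~7.8]{BMMNZ}.

\begin{lemma}\label{lem:tensor}
\leavevmode
\begin{enumerate}
\item We have $\lc(M\otimes M')\leq\lc(M)+\lc(M')$ and $\uc(M\otimes M')\geq\uc(M)+\uc(M')$.
\item Let $E$ be an elementary module with center $c$ in which the greatest length of a factor occurs at least twice. Then $\lc(E)\leq c\leq\uc(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The module $\langle c\rangle\otimes\langle c'\rangle$ is $\langle c+c'\rangle$ unless $c$ and $c'$ are both odd. In that case it is a shift of $\B_2$, which has $[1,1]$ both as a submodule and as a quotient.

(ii) Form the same tensor product over $\mathbb Q$, and let $n+1$ be the greatest length. By \eqref{eq:CG}, the product of two longest factors has strings of all odd lengths up to $2n+1$, and the product of the other factors has a string of length at most $n+1$. Hence the whole product has a string of length at most two. All its strings have center $c$, so $\dim E_{\floor{c/2}}>\dim E_{\ceil{c/2}+1}$. This inequality does not depend on the field. It yields an element of $E$ that generates $\langle c\rangle$ or $\langle c-1\rangle$. The bound for $\uc(E)$ is dual.
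\end{proof}

\begin{definition}
A \emph{packing} of $G$ is an induced subgraph whose components are isomorphic to $K_1$, $K_2$ or $C_4$. These components count $1$, $2$ and $3$, respectively, toward its \emph{value}. A \emph{cover} of $G$ consists of an independent set $S$, called its \emph{core}, and a list of cliques whose union contains $V(G)\setminus N[S]$. Its \emph{cost} is $2|S|$ plus the number of cliques. Let $\gamma_+(G)$ be the greatest value of a packing and $\gamma_-(G)$ the least cost of a cover. Put $\delta(G)=|G|-\gamma_-(G)$.
\end{definition}

We shall use two simple observations. First, a graph with at least two nonedges has a packing of value three on three or four vertices. Indeed, two intersecting nonedges span $3K_1$ or $K_1\sqcup K_2$, and if no two nonedges intersect, then any two span $C_4$. Second, a cover of an induced subgraph extends by singletons, so $\delta$ does not increase on passing to induced subgraphs. In particular, if $\delta(G)\leq2$, then $G$ has maximum degree at most three and does not have three disjoint edges.

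\begin{lemma}\label{lem:bounds}
For every graph $G$, we have $\lc(A(G))\leq\gamma_-(G)$ and $\uc(A(G))\geq\gamma_+(G)$.
\end{lemma}
\begin{proof}
The algebra of a packing is a quotient of $A(G)$, and it is the tensor product of the algebras of its components. We have $A(K_1)=[0,1]$, and $A(K_2)$ maps onto $[1,1]$. The module $A(C_4)$ maps onto $[1,2]$ with generator $u$, by sending the four variables alternately to $u$ and $-u$. Lemma~\ref{lem:tensor}(i) now gives the second inequality.

For the first, note that $A(G-N[S])(-|S|)$ embeds in $A(G)$ when $S$ is independent. So it suffices to prove $\lc(A(G))\leq n$ when $V(G)$ is partitioned into $n$ cliques. We use products of differences, as in \cite{HN,HPStadpole}. Let $z_a$ be the sum of the variables of the $a$th clique, so that $z_a^2=0$. Choose $r$ maximal such that, for some numbering of the cliques,
\[
g=\prod_{a=1}^r(z_{2a-1}-z_{2a})\neq0.
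\]
Then $\ell g=(z_{2r+1}+\cdots+z_n)g$. If $2r=n$, then $g$ generates $\langle n\rangle$. Otherwise, maximality gives $gz_az_b=gz_a^2=0$ for all $a,b>2r$. Thus $\ell^2g=0$ and $\lc(A(G))\leq2r+1\leq n$.
\end{proof}

\section{The decomposition for rooted products}\label{sec:decomp}
Write $\B_1=\kk[z]/(z^2)$.

\begin{definition}
A \emph{splitting} of a rooted graph $(R,v)$ is a triple of modules $(\cQ,\cP,\cK)$ together with an isomorphism of modules
\[
A(R)\cong\cQ\oplus\cP(-1)\oplus(\cK\otimes\B_1)
\]
that carries the ideal $x_vA(R)$ onto $\cP(-1)\oplus(\cK\otimes z\B_1)$.
\end{definition}

By \eqref{eq:exact}, every splitting satisfies
\begin{equation}\label{eq:DL}
A(R-v)\cong\cQ\oplus\cK,\qquad A(R-N[v])\cong\cP\oplus\cK.
\end{equation}
Comparing dimensions shows that $\cQ\neq0$ if $v$ is not isolated.

\begin{proposition}\label{prop:splitting}
Over any field, every rooted graph has a splitting. It can be chosen so that, for each string $[i,j]$ of $\cP$, there is a string $[i,j']$ of $\cQ$ with $j'>j$.
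\end{proposition}
\begin{proof}
Put $D=A(R-v)$ and $L=A(R-N[v])$, and let $\rho:D\to L$ be the natural surjection. As a vector space, $A(R)=D\oplus x_vL$. For $d\in D$, $u\in L$ and $r\geq1$,
\begin{equation}\label{eq:power}
\ell^r(d+x_vu)=\ell^rd+x_v\bigl(r\ell^{r-1}\rho(d)+\ell^ru\bigr),
\end{equation}
where the right side uses the module structures of $D$ and $L$.

Choose a submodule $\cK\subseteq D$ of largest dimension on which $\rho$ is split injective. Let $\pi:L\to\cK$ be a left inverse of $\rho|_{\cK}$, and put $\cQ=\ker\pi\rho$ and $\cP=\ker\pi$. Then $D=\cQ\oplus\cK$, $L=\cP\oplus\rho(\cK)$ and $\rho(\cQ)=\cP$. By \eqref{eq:power}, $A(R)$ is the direct sum of the submodules $\cQ\oplus x_v\cP$ and $\cK\oplus x_v\rho(\cK)$. The second is $\cK\otimes\B_1$, with $x_v\rho(\cK)$ corresponding to $\cK\otimes z\B_1$.

It remains to find a complement to $x_v\cP$ in the first submodule. Decompose $\cQ$ and $\cP$ into strings. No component of $\rho:\cQ\to\cP$ between two strings is an isomorphism, since otherwise $\cK$ could be enlarged. Let $d$ generate a string $[i,j]$ of $\cQ$, of length $r$. Let $d'$ be the component of $\rho(d)$ in a string $[i',j']$ of $\cP$. If $\ell^{r-1}d'\neq0$, then $j'=j$ by \eqref{eq:hom}. It follows that $i'<i$, so $d'\in\ell\cP$. Therefore
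\[
\ell^{r-1}\rho(d)\in\ell^r\cP.
\]
By \eqref{eq:power}, we can choose $u\in\cP_{i-1}$ with $\ell^r(d+x_vu)=0$. These lifts of the generators of $\cQ$ generate the required complement.

Finally, since $\rho(\cQ)=\cP$, each string $[i,j]$ of $\cP$ is the image of some string of $\cQ$ under a component of $\rho$. This component is not an isomorphism, so its source is $[i,j']$ with $j'>j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=H(\mathbf R)$ be any rooted product, and let $(\cQ_i,\cP_i,\cK_i)$ be a splitting of $R_i$. For disjoint subsets $S,U\subseteq V(H)$, put
\[
M_{S,U}=\bigotimes_{v_i\in S}\cP_i(-1)\otimes\bigotimes_{v_i\in U}\cK_i\otimes\bigotimes_{v_i\notin S\cup U}\cQ_i.
\]
Over any field, there is an isomorphism of modules
\begin{equation}\label{eq:main}
A(G)\cong\bigoplus_{S\in\Ind(H)}\ \bigoplus_{U\subseteq V(H)\setminus S}M_{S,U}\otimes A(H[U\setminus N(S)]).
\end{equation}
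It carries $x_{v_i}A(G)$ onto the sum of the summands with $v_i\in S$ and of the submodules $M_{S,U}\otimes x_{v_i}A(H[U\setminus N(S)])$ with $v_i\in U\setminus N(S)$.
\end{theorem}
\begin{proof}
Let $\widetilde A=\bigotimes_iA(R_i)$ and $I_i=x_{v_i}\widetilde A$. These ideals are spanned by squarefree monomials, so
\[
A(G)=\widetilde A\Big/\sum_{v_iv_j\in E(H)}(I_i\cap I_j).
\]
The tensor product of the splittings is an isomorphism
\[
\widetilde A\cong\bigoplus_{S\cap U=\varnothing}M_{S,U}\otimes\B_U,
\]
where $\B_U$ is the Boolean algebra on the variables $z_i$ with $v_i\in U$. Under it, $I_i$ is the direct sum of its intersections with the summands. The intersection is the whole summand if $v_i\in S$, is $M_{S,U}\otimes z_i\B_U$ if $v_i\in U$, and is zero otherwise.

We can therefore form the quotient one summand at a time. An edge inside $S$ kills the summand. An edge from $S$ to $v_j\in U$ imposes the relation $z_j=0$, and an edge $v_iv_j$ inside $U$ imposes $z_iz_j=0$. The other edges impose nothing. This proves both assertions.
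\end{proof}

\begin{example}\label{ex:star}
The one-vertex graph has the splitting $(0,0,\kk)$. Let $R$ be a star with $n\geq1$ leaves, rooted at its center. Adding $x_v$ to one leaf variable, as in \cite{Hoa}, gives an algebra map $\B_n\to A(R)$ that preserves $\ell$. Its image is a complement to $x_vA(R)\cong\kk(-1)$, so $(\B_n,\kk,0)$ is a splitting. Thus \eqref{eq:hoa} is the case of \eqref{eq:main} in which every $R_i$ is such a star.
\end{example}

\begin{corollary}\label{cor:general}
Decompose all tensor factors in \eqref{eq:main} into strings and expand. Let $h_1,h_2,\ldots$ be the Hilbert functions of the resulting elementary summands. Call a pair $i<j$ \emph{bad} if $h_a(i)<h_a(j)$ and $h_b(i)>h_b(j)$ for some $a,b$. Then $A(G)$ has the WLP if and only if $p>\ceil{\alpha(G)/2}$ and no pair $i<i+1$ is bad. It has the SLP if and only if $p>\alpha(G)$ and no pair is bad.
\end{corollary}
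\begin{proof}
The summands are elementary by \eqref{eq:DL}. The bounds on $p$ are necessary by Proposition~\ref{prop:criterion}(ii). Under these bounds, the relevant maps have maximal rank on each summand by Lemma~\ref{lem:elementary}. Their direct sum then has maximal rank exactly when the pair is not bad.
\end{proof}

\section{Lefschetz properties of graphs with attached trees}\label{sec:trees}
When the attached graphs are trees, the factors $A(H[U\setminus N(S)])$ can be eliminated from the criterion, although $H$ is arbitrary.

\begin{theorem}\label{thm:trees}
Let $G=H(\mathbf R)$, where $H$ is any graph and each $R_i$ is a rooted tree with at least two vertices. Over any field,
\begin{align*}
A(G)\text{ has the WLP}&\iff p>\ceil{\frac{\alpha(G)}2}\text{ and }\floor{\frac{\gamma_+(G)}2}\leq\ceil{\frac{\gamma_-(G)}2},\\
A(G)\text{ has the SLP}&\iff p>\alpha(G)\text{ and }\gamma_+(G)-\gamma_-(G)\leq1.
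\end{align*}
\end{theorem}

The proof uses two lemmas about the trees and two about the base graph.

\begin{lemma}\label{lem:tree}
A rooted tree $(R,v)$ has a splitting in which $\cQ$, $\cP(-1)$ and $\cK$ are direct sums of Boolean modules. The list of these summands does not depend on $\kk$, and a summand with center $c$ has the following property.
\begin{enumerate}
\item If it belongs to $\cQ$, then $R-v$ has a packing of value $c$, and $R$ has a cover of cost $c$ whose core avoids $v$.
\item If it belongs to $\cP(-1)$, then $R$ has a packing of value $c$ and a cover of cost $c$ whose core contains $v$.
\item If it belongs to $\cK$, then $R-N[v]$ has a packing of value $c$, and $R-v$ has a cover of cost $c$ whose core avoids $N(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|R|$, the case $|R|=1$ being clear. View $R$ as a rooted product over the star formed by $v$ and its neighbors $w_a$, with the one-vertex graph attached at $v$ and the subtree below $w_a$ attached at $w_a$. For each $a$, choose a Boolean summand of $\cQ_a$, $\cP_a(-1)$ or $\cK_a$. Let $M$ be their tensor product, and let $r$ be the number of factors chosen from the modules $\cK_a$. Take the union of the associated packings and the union of the associated covers. Theorem~\ref{thm:main} and Example~\ref{ex:star} give a splitting of $R$ with the following summands.

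If every factor comes from $\cQ_a$, then $M$ is a summand of $\cK$, and the two unions satisfy (iii).

In all other cases, $M\otimes\B_r$ is a summand of $\cQ$. For each of the $r$ indices $a$ just counted, add $w_a$ to the packing and the clique $\{v,w_a\}$ to the cover. If $r=0$, then $v$ is adjacent to the core. Thus (i) holds.

If $r\geq1$ and no factor comes from a module $\cP_a(-1)$, there is a further summand $M(-1)$ of $\cP(-1)$. Add the edge $vw_a$ to the packing, for one of the $r$ indices, and add $v$ to the core. This gives (ii).
\end{proof}

Lemma~\ref{lem:tree} expresses $A(R)$ as a sum of Boolean modules. For each summand, with center $c$, the tree $R$ has a packing of value $c$ and a cover of cost $c$. For the summands of $\cK\otimes\B_1$, this follows by adding $v$ as a singleton.

\begin{lemma}\label{lem:parity}
If $R$ is a tree with $|R|\geq2$ and all these summands have the same center, then that center is even.
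\end{lemma}
\begin{proof}
We may take $\kk=\mathbb Q$. By \eqref{eq:CG}, the hypothesis then says that all strings of $A(R)$ have the same center. If $R$ is a star, then $\kk(-1)$ is a summand and the center is two.

Otherwise, let $x$ be the second vertex of a longest path. It is adjacent to $n\geq1$ leaves and to exactly one other vertex $y$. Deleting $x$ and its leaves gives a tree $R'$ with $|R'|\geq2$. By Theorem~\ref{thm:main} and Example~\ref{ex:star},
\[
A(R)\cong(\B_n\otimes A(R'))\oplus A(R'-y)(-1).
\]
So each of $A(R')$ and $A(R'-y)$ has a single center. These two centers agree, because a splitting of $(R',y)$ provides a common summand $\cQ\neq0$. Their value $c'$ is even by induction, and the center of $A(R)$ is $c'+2$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $F$ be a graph with $\delta(F)\leq2$ and no induced $C_5$ or $K_{2,3}$. Then $A(F)$ has an elementary filtration with centers between $\gamma_-(F)$ and $|F|$.
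\end{lemma}
\begin{proof}
The hypotheses pass to induced subgraphs, so we use induction on $|F|$. The empty graph is clear, and an isolated vertex contributes a tensor factor $\B_1$. Assume that no vertex is isolated. Every vertex $x$ then satisfies
\[
\gamma_-(F)\leq\gamma_-(F-N[x])+2,\qquad|F-N[x]|+2\leq|F|.
\]
By \eqref{eq:exact}, it suffices to find $x$ with $\gamma_-(F)\leq\gamma_-(F-x)$.

Suppose that $N[y]\subseteq N[x]$ for distinct vertices $x,y$, and take a cover of $F-x$. Either its core meets $N[y]$ and so is adjacent to $x$, or $x$ can be added to a clique containing $y$. Thus $x$ has the required property.

Suppose that there is no such pair. Then all degrees are two or three. The vertices of a triangle would have three distinct neighbors outside it, giving three disjoint edges. So $F$ has no triangle, and hence no $5$-cycle, since such a cycle would be induced. Longer cycles contain three disjoint edges. Thus $F$ is bipartite, and by K\"onig's theorem two vertices meet all its edges. The degree bounds force $F=C_4$ or $F=K_{2,3}$. Hence $F=C_4$, and any $x$ will do because $\gamma_-(C_4)=\gamma_-(P_3)=2$.
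\end{proof}

For a function $\kappa$ on a vertex set, write $\kappa(W)=\sum_{w\in W}\kappa(w)$.

\begin{lemma}\label{lem:weights}
Let $F$ be a graph on $V$, let $\kappa:V\to\mathbb Z$, and let $a,b$ be integers with $b-a\leq2$. Assume that, for all $W\subseteq V$,
\begin{equation}\label{eq:weights}
a\leq\kappa(W)+\gamma_-(F[W]),\qquad\kappa(W)+\gamma_+(F[W])\leq b.
\end{equation}
Assume also that $F[Y]$ has no induced $C_5$ or $K_{2,3}$, where $Y=\{y:\kappa(y)<0\}$. Then $A(F)$ has an elementary filtration whose centers $c$ satisfy $a\leq\kappa(V)+c\leq b$.
\end{lemma}
\begin{proof}
Taking $W=\varnothing$ gives $a\leq0\leq b$. Taking $W=Y$ gives $\delta(F[Y])\leq-a\leq2$. So Lemma~\ref{lem:small} applies to every induced subgraph of $F[Y]$. Put $Z=V\setminus Y$ and $n=|Y|$. If $Z=\varnothing$, that lemma proves the assertion, since $\kappa(V)+n\leq0\leq b$.

Suppose that $Z=\{w\}$. If $w$ is isolated, use $A(F)=A(F[Y])\otimes\B_1$. Otherwise, use \eqref{eq:exact} at $w$. In both cases we obtain centers $c$ with
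\[
\min\{\gamma_-(F),\gamma_-(F[Y])\}\leq c\leq n+1.
\]
The lower bound for $\kappa(V)+c$ follows from \eqref{eq:weights} and $\kappa(w)\geq0$. The upper bound follows from $\kappa(V)+n+1\leq\kappa(w)+1\leq b$.

Suppose that $|Z|\geq2$. Any two vertices form a packing of value two. Hence $(a,b)=(0,2)$ and $\kappa=0$ on $Z$. Now \eqref{eq:weights} has the following consequences: $\kappa=-1$ on $Y$; the set $Y$ is independent; each vertex of $Z$ has at most two neighbors in $Y$; and $F[Z]$ has at most one nonedge. We need centers between $n$ and $n+2$.

Let $w\in Z$ be adjacent to all other vertices of $Z$ and to $d\leq2$ vertices of $Y$. The submodule in \eqref{eq:exact} at $w$ is $\B_{n-d}(-1)$, with center $n+2-d$. Removing such vertices one at a time leaves either $A(F[Y])=\B_n$ or $A(F')$, where $F'=F[Y\cup\{w,w'\}]$ and $ww'$ is the nonedge of $F[Z]$.

In the latter case, let $d\leq4$ be the number of vertices of $Y$ adjacent to $w$ or $w'$. If $d\geq2$, filter $A(F')$ by the ideal $(x_w,x_{w'})$ and its square. This gives Boolean factors with centers
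\[
n,\qquad n+2-\deg_{F'}w,\qquad n+2-\deg_{F'}w',\qquad n+4-d,
\]
all in the required range. If $d\leq1$, then $F'$ is edgeless, $K_2$ or $P_3$, up to isolated vertices. Then $\delta(F')\leq1$ and $|F'|=n+2$, so Lemma~\ref{lem:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Put $\gamma_\pm=\gamma_\pm(G)$. The conditions are necessary by Lemma~\ref{lem:bounds} and Proposition~\ref{prop:criterion}(ii). For sufficiency, assume that $\floor{\gamma_+/2}\leq\ceil{\gamma_-/2}$, so that $\gamma_+-\gamma_-\leq2$. By Proposition~\ref{prop:criterion}(i), it is enough to construct an elementary filtration of $A(G)$ with centers between $\gamma_-$ and $\gamma_+$.

Use the splittings of Lemma~\ref{lem:tree}. Then $A(G)$ is a sum of modules $M\otimes A(F)$, where $F=H[U\setminus N(S)]$ and $M=\bigotimes_iM_i$ is a product of Boolean summands. Write $c(\cdot)$ for the center. The packings of Lemma~\ref{lem:tree}, together with any packing of $F$, form a packing of $G$. The same holds for covers, where the roots in $U\cap N(S)$ are adjacent to the core. Therefore
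\begin{equation}\label{eq:assemble}
\gamma_-\leq c(M)+\gamma_-(F),\qquad c(M)+\gamma_+(F)\leq\gamma_+.
\end{equation}

Fix a Boolean summand of each $\cQ_i\neq0$, and let $q_i$ be its center. For $v_i\in V(F)$, put $\kappa(v_i)=c(M_i)-q_i$, and set $c_0=c(M)-\kappa(V(F))$. Given $W\subseteq V(F)$, remove the vertices of $V(F)\setminus W$ from $U$ and replace their factors $M_i$ by the fixed summands. Applying \eqref{eq:assemble} to the resulting summand gives \eqref{eq:weights} with $a=\gamma_--c_0$ and $b=\gamma_+-c_0$. Lemma~\ref{lem:weights} then provides the required filtration of $M\otimes A(F)$, unless some set $C$ of vertices of negative weight induces $C_5$ or $K_{2,3}$.

We show that no such $C$ exists. Put $T=\sum_iq_i$. Take any index $j$ and any Boolean summand of $A(R_j)$, with center $c$. Combine a packing of $R_j$ of value $c$ with the packings of the fixed summands for $i\neq j$. This gives
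\[
\gamma_+\geq T-q_j+c.
\]
Next, $C'=C\setminus\{v_j\}$ has a cover of cost $|C'|-2$ whose core is not adjacent to $v_j$. Indeed, either $C'$ contains two disjoint edges, or it induces $K_{1,3}$ and its center is not adjacent to $v_j$. Combine this cover with a cover of $R_j$ of cost $c$, with the covers of the $M_i$ for $v_i\in C'$, and with those of the fixed summands for the other indices. Since $c(M_i)\leq q_i-1$ on $C'$, we obtain
\[
\gamma_-\leq T-q_j+c-2.
\]
The choice $c=q_j$ shows that $\gamma_+=T$ and $\gamma_-=T-2$. Both inequalities together then force $c=q_j$ for every summand of $A(R_j)$. By Lemma~\ref{lem:parity}, every $q_j$ is even. So $T$ is even, which contradicts $\floor{\gamma_+/2}\leq\ceil{\gamma_-/2}$.
\end{proof}

\section{Rooted products with a fixed graph}\label{sec:uniform}
We now let the attached graph be arbitrary, but the same at every vertex.

\begin{theorem}\label{thm:uniform}
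Let $H$ have $m\geq6$ vertices, none of them isolated. Let $G$ be obtained by attaching to each vertex of $H$ a copy of a rooted graph $(R,v)$ in which $v$ is not isolated. Let $b_-$ and $b_+$ be the least and greatest centers of the strings of $A(R-N[v])$.

If $A(G)$ has the WLP, then all strings of $A(R-v)$ have the same center $q$. Whenever they do, we have $b_+\leq q$, and the following statements hold over any field.
\begin{enumerate}
\item If $b_+<q$, put
\begin{align*}
c_-&=mq-\alpha(H)\max\{q-2-b_-,0\},\\
c_+&=mq+\alpha(H)\max\{b_++2-q,0\}.
\end{align*}
Then the WLP is equivalent to \textup{(W)} and the SLP is equivalent to \textup{(S)}.
\item If $b_+=q$, then the SLP fails. The WLP holds if and only if $p>\ceil{\alpha(G)/2}$, $mq$ is odd, $b_-\geq q-2$, and $H$ has at most one nonedge.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a splitting as in Proposition~\ref{prop:splitting}, and write $\lc=\lc(A(G))$ and $\uc=\uc(A(G))$. We apply Lemmas~\ref{lem:tensor} and~\ref{lem:bounds} to suitable summands of \eqref{eq:main}.

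Assume the WLP, so that $\uc-\lc\leq2$. If $\mu$ is a string of $\cQ$ with center $q$, then the summand $\mu^{\otimes m}$ gives $\lc\leq mq\leq\uc$. Hence all strings of $\cQ\neq0$ have the same center $q$.

Let $\nu$ be a string of $\cK$, with center $q+\kappa$. For $|U|\in\{2,3,4,m\}$, the summand $\nu^{\otimes|U|}\otimes\mu^{\otimes(m-|U|)}\otimes A(H[U])$ gives
\begin{equation}\label{eq:U}
\lc\leq mq+\kappa|U|+\gamma_-(H[U]),\qquad\uc\geq mq+\kappa|U|+\gamma_+(H[U]).
\end{equation}
Taking $|U|=2$ shows that $\kappa\leq0$. Suppose that $\kappa<0$. Taking $U=V(H)$ gives $\lc\leq mq-\delta(H)$, so $\delta(H)\leq2$. A minimal set of edges covering $V(H)$ consists of disjoint stars. There are at most two of them, each with at most four vertices. Hence there are exactly two, and $\delta(H)=2$. If $m\geq7$, one star has four vertices. Its center and an edge of the other star yield a cover of cost at most $m-3$, a contradiction. If $m=6$, then $\lc\leq6q-2$ and $\uc\geq6q$, contrary to (W). So $\kappa=0$, and the first assertion follows from \eqref{eq:DL}.

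From now on, assume that all strings of $A(R-v)$ have center $q$. By Proposition~\ref{prop:splitting}, the strings of $\cP$ have centers less than $q$. Thus $b_+<q$ if $\cK=0$, and $b_+=q$ otherwise. Let $\lambda$ be a string of $\cP$ with center $b$, and choose a longer string $\mu$ of $\cQ$. For $0\leq r\leq\min\{\alpha(H),3\}$, the summand $\lambda(-1)^{\otimes r}\otimes\mu^{\otimes(m-r)}$ gives
\begin{equation}\label{eq:S}
\lc\leq mq+r(b+2-q)\leq\uc.
\end{equation}

(i) Here $\cK=0$, so $A(G)$ is a sum of elementary modules with centers between $c_-$ and $c_+$. Sufficiency follows from Proposition~\ref{prop:criterion}(i). Conversely, assume the WLP. If $\alpha(H)\leq3$, then \eqref{eq:S} gives $\lc\leq c_-$ and $\uc\geq c_+$. If $\alpha(H)>3$, then \eqref{eq:S} with $r=0$ and $r=3$ forces $b_-=b_+=q-2$, and the same inequalities hold. Now apply Proposition~\ref{prop:criterion}(ii).

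(ii) We have $\lc\leq mq$, and \eqref{eq:U} with $\kappa=0$ and $|U|=2$ gives $\uc\geq mq+2$. So the SLP fails. If the WLP holds, then both inequalities are equalities, $mq$ is odd, and $p>\ceil{\alpha(G)/2}$. Then \eqref{eq:S} gives $b_-\geq q-2$, and \eqref{eq:U} with $|U|\in\{3,4\}$ shows that $H$ has at most one nonedge.

Conversely, assume these conditions and let $F=H[U\setminus N(S)]$. The vertices adjacent to all other vertices of $F$ span a submodule of $A(F)$ that is a sum of copies of $\kk(-1)$. The quotient is $\kk$ or $\B_2$. Using $A(K_1)=\B_1$ when $|F|=1$, we see that $A(F)$ has an elementary filtration with centers between $0$ and $\min\{2,|F|\}$. The strings of $\cP(-1)$ have center $q$ or $q+1$. If $S\neq\varnothing$, then $|S|+|F|\leq2$, since $H$ has at most one nonedge. Hence $A(G)$ has an elementary filtration with centers between $mq$ and $mq+2$, and it has the WLP.
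\end{proof}

All strings of a graph algebra have the same center exactly when it has the SLP and a symmetric Hilbert function. The center is then the independence number. Theorem~\ref{thm:uniform} therefore gives the following dichotomy.

\begin{corollary}\label{cor:dichotomy}
In Theorem~\ref{thm:uniform}, suppose that $\alpha(H)\geq3$ and $p>\alpha(G)$. The following conditions are equivalent:
\begin{enumerate}
\item $A(G)$ has the WLP;
\item $A(G)$ has the SLP;
\item $A(R-v)$ and $A(R-N[v])$ have the SLP and symmetric Hilbert functions, and $\alpha(R-v)=\alpha(R-N[v])+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The WLP cannot hold in case (ii) of the theorem. In case (i), $c_+-c_-$ is a multiple of $\alpha(H)$. So it is at most two exactly when it is zero, that is, when $b_-=b_+=q-2$.
\end{proof}

For one leaf, (iii) fails, as predicted by Holleben and Nicklasson. For two leaves it holds, as in \cite{Hoa}. The next example shows that the bound $m\geq6$ cannot be lowered.

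\begin{example}
Let $p=\infty$ and $H=P_5$. Let $R$ be a triangle $y_1y_2y_3$ with a leaf $v$ at $y_1$ and another leaf at $y_2$, rooted at $v$. The substitution $x_{y_3}\mapsto x_{y_3}+x_{y_1}$ defines a section of $\rho:A(R-v)\to A(R-N[v])$. Hence $\cP=0$, $\cK=A(P_3)=\B_2\oplus\kk(-1)$ and $\cQ=[1,2]$. Since $\delta(P_5)=2$, Theorem~\ref{thm:main} and Lemma~\ref{lem:small} give an elementary filtration of $A(G)$ with centers between $13$ and $15$. So $A(G)$ has the WLP, although $A(R-v)$ has strings with centers $2$ and $3$.
\end{example}

\section{Applications to cycles and cactus graphs}\label{sec:cactus}
In this section $\kk$ has characteristic zero. Define
\[
J([i,j])=\sum_{k=i}^js^kt^{i+j-k}\in\mathbb Z[s,t],
\]
and extend $J$ additively over direct sums. The polynomial $J(M)$ determines $M$ up to isomorphism, and $J$ is multiplicative on tensor products by \eqref{eq:CG}. Put $e=s+t=J(\B_1)$ and $f=st=J(\kk(-1))$, and write $J_G=J(A(G))$. Setting $t=1$ in $J_G$ gives the independence polynomial, whose behavior under rooted products was studied by Rosenfeld \cite{Rosenfeld}.

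\begin{corollary}\label{cor:cut}
Every splitting of $(R,v)$ satisfies
\begin{equation}\label{eq:K}
(1-e+f)J(\cK)=J_{R-v}+fJ_{R-N[v]}-J_R.
\end{equation}
If $G$ is the union of graphs $R$ and $R'$ having only the vertex $v$ in common, and $\cK,\cK'$ come from their splittings at $v$, then
\[
J_G=J_{G-v}+fJ_{G-N[v]}-(1-e+f)J(\cK)J(\cK').
\]
Consequently, for any graph $G$, these formulas compute $J_G$ recursively from $J_{K_1}=e$, $J_{K_2}=e+f$ and the polynomials of the $2$-connected induced subgraphs of $G$.
\end{corollary}
\begin{proof}
Equation \eqref{eq:K} follows from the definition of a splitting and \eqref{eq:DL}. Apply Theorem~\ref{thm:main} to the base $R'$, with $R$ attached at $v$ and one-vertex graphs elsewhere. It gives
\[
J_G=J(\cQ)J_{R'-v}+fJ(\cP)J_{R'-N[v]}+J(\cK)J_{R'}.
\]
Now substitute \eqref{eq:K} for $R'$ and use \eqref{eq:DL}. The last assertion follows by induction on $|G|$, since $J$ is multiplicative over connected components.
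\end{proof}

A \emph{cactus graph} is a graph whose $2$-connected subgraphs are all cycles. Corollary~\ref{cor:cut} and the next theorem thus determine the ranks of all powers of $\ell$ for every cactus graph, and in particular for every unicyclic graph.

\begin{theorem}\label{thm:cycles}
For $n\geq3$ and $k=\floor{n/2}$,
\[
J_{C_n}=\sum_{\substack{a,b\geq0\\2a+3b=n}}\frac n{a+b}\binom{a+b}ae^af^b-(-1)^n\bigl(J([0,k])-J([1,k])\bigr).
\]
\end{theorem}
\begin{proof}
We compute the module $\cK$ of a rooted cycle and then use \eqref{eq:K}.

\emph{Step 1: the filtration by centers.} Filter a module $M$ by the sums of its strings with center at most $c$. By \eqref{eq:hom}, this filtration is canonical and is preserved by homomorphisms. The associated graded module $\overline M\cong M$ defines an additive functor, which commutes with tensor products by \eqref{eq:CG}. It kills maps between strings with different centers. In the proof of Proposition~\ref{prop:splitting}, we therefore have $\cK\cong\operatorname{im}\overline\rho$.

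\emph{Step 2: paths.} Let $A_n=A(P_n)$, with variables $x_1,\ldots,x_n$ in path order, and put $A_{-1}=A_0=\kk$. Let $\phi,\psi:A_n\to A_{n-1}$ delete the first and the last vertex, respectively. Put $\sE=\B_1$ and $\sF=\kk(-1)=\kk\xi$. For $n\geq2$, the sequence \eqref{eq:exact} at the second vertex splits:
\begin{equation}\label{eq:path}
(\sE\otimes A_{n-2})\oplus(\sF\otimes A_{n-3})\cong A_n,
\end{equation}
where $g(z)\otimes u\mapsto g(x_1+x_2)u(x_3,\ldots)$ and $\xi\otimes u\mapsto x_2u(x_4,\ldots)$.

Define $T_0=\kk$, $T_n=0$ for $n<0$, and
\[
T_n=(\sE\otimes T_{n-2})\oplus(\sF\otimes T_{n-3})\qquad(n\geq1).
\]
Thus $T_n$ is a sum of tensor words in $\sE$ and $\sF$. Each word has a single center, so we identify $\overline{T}_n$ with $T_n$. Iterating \eqref{eq:path} gives maps $\iota_n:T_n\to A_n$. Put $\eta_n=\psi\iota_n:T_n\to A_{n-1}$ for $n\geq1$, and $\eta_0=\mathrm{id}$. Induction using \eqref{eq:path} shows that
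\[
(\iota_n,\eta_{n+1}):T_n\oplus T_{n+1}\to A_n
\]
is an isomorphism.

For $n\geq1$, the map $\psi\eta_{n+1}$ vanishes on words ending in $\sF$. On words ending in $\sE$, it factors through the map $\sE\to\kk$ on the last letter. Hence $\overline\psi\,\overline\eta_{n+1}=0$, and the image of $\overline\psi$ on $\overline A_n$ is $\overline\eta_n(T_n)$. In particular $\overline\psi^2=0$, and by symmetry $\overline\phi^2=0$. Since $\phi$ and $\psi$ commute, there are maps $\partial:T_n\to T_{n-1}$ with
\[
\overline\phi\,\overline\eta_n=\overline\eta_{n-1}\partial\quad(n\geq2),\qquad\partial^2=0,
\]
where $\partial T_0=0$. For the rooted cycle $C_n$, the map $\rho$ is $\phi\psi:A_{n-1}\to A_{n-3}$. Therefore $\cK\cong\partial T_{n-1}$.

\emph{Step 3: the differential.} Define $\omega:\sE\otimes\sE\to\sF$ by $\omega(1\otimes z)=\xi=-\omega(z\otimes1)$ and $\omega(1\otimes1)=\omega(z\otimes z)=0$. Let $\omega\otimes1$ act as zero on words that do not begin with $\sE\otimes\sE$. We claim that
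\begin{equation}\label{eq:diff}
\partial(\xi\otimes w)=-\xi\otimes\partial w,\qquad\partial(g\otimes w)=g\otimes\partial w+(\omega\otimes1)(g\otimes w).
\end{equation}
On $T_2$ and $T_3$ both sides vanish. For $n\geq4$, we express $\phi\eta_n$ by means of \eqref{eq:path} for the path $x_2,\ldots,x_{n-1}$, setting $x_i=0$ for $i\geq n$. Write $u=\eta(w)$, in the appropriate variables.

The image of $\xi\otimes w$ is
\[
x_2u=(x_2+x_3)u-x_3\,u|_{x_4=0}.
\]
The first term comes from a map $\sF\to\sE$ tensored with $\eta$, so it vanishes on passing to the associated graded. The second term gives the first formula in \eqref{eq:diff}.

The image of $g\otimes w$ is $g(x_2)u$. If $w$ begins with $\xi$, then $x_4$ divides $u$, and this image equals $g(x_2+x_3)\,u|_{x_3=0}$. If $w=h\otimes w'$ with $h\in\sE$, then $u=h(x_3+x_4)\eta(w')$, and
\[
g(x_2)h(x_3+x_4)=g(x_2+x_3)h(x_4)+\omega(g\otimes h),
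\]
where $\xi$ is read as $x_3$. This gives the second formula.

\emph{Step 4: homology.} The words with center $c$ form a subcomplex $T^c$ of $\bigoplus_nT_n$. We claim that its homology is the module $\Sigma_c\cong[0,c]$ of symmetric tensors in $\sE^{\otimes c}\subseteq T_{2c}$. This is a form of the Koszul property of the exterior algebra on two generators, and we check it directly. It is clear for $c\leq1$. For $c\geq2$, \eqref{eq:diff} gives an exact sequence of complexes
\[
0\to\sF\otimes T^{c-2}\to T^c\to\sE\otimes T^{c-1}\to0.
\]
By induction, its connecting map is $\omega\otimes1:\sE\otimes\Sigma_{c-1}\to\sF\otimes\Sigma_{c-2}$. The kernel is $\Sigma_c$. The source, target and kernel have dimensions $2c$, $c-1$ and $c+1$, so the map is surjective. This proves the claim.

\emph{Step 5: conclusion.} Put $\tau_n=J(T_n)$ and $d_n=J(\partial T_{n-1})$. Let $h_n=J([0,n/2])$ for even $n$, and $h_n=0$ for odd $n$. Maps between sums of strings with a common center split, so Step 4 gives $d_n+d_{n+1}=\tau_{n-1}-h_{n-1}$ for $n\geq3$.

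The sum in the statement equals $2\tau_n+f\tau_{n-3}$. Let $r_n=J_{C_n}-2\tau_n-f\tau_{n-3}$. By \eqref{eq:K} and $J_{P_n}=\tau_n+\tau_{n+1}$,
\[
r_n=\tau_{n-1}-\tau_n+f\tau_{n-2}-(1-e+f)d_n.
\]
Since $\tau_{n+1}=e\tau_{n-1}+f\tau_{n-2}$, we obtain
\[
r_3=e-f,\qquad r_n+r_{n+1}=(1-e+f)h_{n-1}.
\]
The asserted value of $r_n$ satisfies the same recursion, because for $k\geq1$
\[
(1-e+f)J([0,k])=J([0,k])-J([1,k])-J([0,k+1])+J([1,k+1]).\qedhere
\]
\end{proof}

Nguyen and Tran \cite{NT} showed that $A(C_n)$ has the WLP exactly when $n\leq11$ or $n\in\{13,14,17\}$. Theorem~\ref{thm:cycles} also settles the SLP.

\begin{corollary}
In characteristic zero, $A(C_n)$ has the SLP if and only if $3\leq n\leq11$ or $n=13$.
\end{corollary}
\begin{proof}
The term $e^af^b$ has center $(n+b)/2$, where $0\leq b\leq n/3$ and $b\equiv n\pmod2$. The correction term removes one copy of a string that occurs at least twice. So $\langle(n+b)/2\rangle$ is a summand of $A(C_n)$ for each such $b$. If $n\geq12$ is even or $n\geq15$ is odd, there are at least three values of $b$, and the SLP fails by Proposition~\ref{prop:criterion}(ii).

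In the remaining cases, the centers of the strings differ by at most one, apart from the string $[0,k]$ when $n$ is odd. On that string, all maps between degrees $0,\ldots,k=\alpha(C_n)$ are bijective. The SLP now follows from Lemma~\ref{lem:elementary}.
\end{proof}

\end{document}
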